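\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pr}{{\rm pr}}

\title[The hyperplane class on a complete intersection]{The hyperplane class on the primitive motive of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the hyperplane class annihilates the primitive Chow motive of a very general complete intersection of dimension at least two. This happens for hypersurfaces, for multidegree $(2,2)$, for the multidegrees $(2,d)$ and $(2,2,2)$ in even dimension, and in no other case. Outside this list the very general complete intersection has no multiplicative Chow--K\"unneth decomposition, even if it is Fano or Calabi--Yau.
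\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset \PP^{n+r}_{\C}$ be a smooth complete intersection of dimension $n$ and multidegree $2\leq d_1\leq\dots\leq d_r$. We write $\delta=d_1\cdots d_r$ for its degree and $h$ for the hyperplane class. Cup product with $h$ is zero on the primitive cohomology in degree $n$. On the corresponding summand of the Chow motive (with rational coefficients) it is given by the homologically trivial cycle
$$
\gamma=\Delta_*(h)-\frac{1}{\delta}\sum_{i=1}^{n}h^i\times h^{n+1-i}\in \CH^{n+1}(X\times X).
$$
If $\gamma=0$, then the product of $h$ with any cycle on $X$ is a polynomial in $h$. This is so for hypersurfaces, by the excess intersection formula. For a canonical curve of genus $4$, on the other hand, $\gamma$ is the Faber--Pandharipande cycle, and Green and Griffiths proved that it is nonzero on the very general curve \cite{GG1}. Yin found a proof by degeneration \cite{Y}.

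The cycle $\gamma$ is the first obstacle to a multiplicative Chow--K\"unneth decomposition in the sense of Shen and Vial \cite{SV}. Such a decomposition exists for K3 surfaces \cite{BV}. Calabi--Yau complete intersections share its consequence for zero-cycles \cite{V1,Fu}, and one would like to know which Fano or Calabi--Yau complete intersections admit one (see \cite{FLV1,FLV2}). Cubic hypersurfaces do \cite{Di,FLV2}. In higher codimension Laterveer constructed it for intersections of two quadrics \cite{L1} and, in even dimension, for the multidegrees $(2,3)$ and $(2,2,2)$ \cite{L2,L3}. We show that the parity conditions are necessary and that these results are close to exhaustive.

Suppose $r\geq 2$. We call the type $(n;d_1,\dots,d_r)$ \emph{exceptional} if the multidegree is $(2,2)$, or if $n$ is even and the multidegree is $(2,d)$ or $(2,2,2)$.

\begin{thm*}[see Theorem \ref{mainthm}]
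Let $n\geq 2$ and $r\geq 2$. If the type is exceptional, then $\gamma=0$ for every smooth $X$. For all other types the following holds.
\begin{itemize}
\item[(i)] For very general $X$ we have $\gamma\neq 0$.
\item[(ii)] A very general $X$ has no multiplicative Chow--K\"unneth decomposition.
\item[(iii)] If $n=2k$ and $X$ is very general among the complete intersections containing a $k$-plane $P$, then $h\cdot P\notin \Q\cdot h^{k+1}$ in $\CH^{k+1}(X)$.
\end{itemize}
\end{thm*}

Statement (ii) applies to the prime Fano threefolds of genus $4$ and $5$, and to all Calabi--Yau complete intersections with $n\geq 3$ and $r\geq 2$. Together with the results quoted above, it decides the existence of a multiplicative decomposition for every type with $n,r\geq 2$, apart from $(2,d)$ with $d\geq 4$ and $n$ even. For these types, as for hypersurfaces, $\gamma$ vanishes and our method gives no obstruction.

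The two parities of $n$ need different arguments. Both rest on the fact that for $r\geq 2$ certain linear spaces in $\PP^{n+r}$ can be disjoint.

For $n=2k$ we use the universal complete intersection containing $P$. With $P$ removed it is a vector bundle over $\PP^{n+r}-P$, and so $h^{k+1}\neq 0$ on it. We prove that this class survives when the base is replaced by any dense open subset. The discriminant is handled by an incidence variety of triples consisting of a complete intersection, a singular point and a second point. This variety is stratified by vector bundles, and we control its cycles by the method of Chatzistamatiou \cite{C} and Voisin \cite{V2}. Any other divisor that contributes would be a Noether--Lefschetz divisor, and an infinitesimal argument in the manner of \cite{G} shows that there is none.

For $n=2k+1$ we degenerate to a nodal complete intersection containing two disjoint $(k+1)$-planes. The idea that such subvarieties are detected by the local topology of the family at the nodes is due to Thomas \cite{Th} and to Green and Griffiths \cite{GG2}. Every Zariski open set of a suitable deformation space receives a map from a real two-dimensional torus, with one circle for each plane. Over this torus $\gamma$ has a nonzero intersection number.

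\section{The cycle $\gamma$ in families}

\subsection{}
Varieties are defined over $\C$. Chow groups and cohomology have rational coefficients. We fix a type with $n,r\geq 2$ and put
$$
\PP=\PP^{n+r},\qquad E=\bigoplus_{i=1}^r\OO_{\PP}(d_i),\qquad B=H^0(\PP,E).
$$
The zero scheme of $f\in B$ is denoted by $X_f$, and $B^0\subset B$ is the open set where $X_f$ is smooth of dimension $n$. For a map $C\to B$ let $\rho:\X_C\to C$ be the pullback of the universal family. If $C$ is smooth and maps to $B^0$, the formula in the introduction defines $\gamma\in\CH^{n+1}(\X_C\times_C\X_C)$. We consider the following condition on the type.
\begin{itemize}
\item[(A)] Every smooth irreducible locally closed subvariety of $B^0$ has a dense Zariski open subset $C$ such that the class of $\gamma$ vanishes in $H^{2n+2}(\X_C\times_C\X_C)$.
\end{itemize}

\subsection{}\label{projectors}
Let $X=X_f$ with $f\in B^0$. The correspondences $\pi^{2i}=\frac1\delta h^{n-i}\times h^i$, for $0\leq i\leq n$, are orthogonal idempotents. The primitive motive is the image of $\pi=1-\sum_i\pi^{2i}$, where $1$ stands for the diagonal. With $L=\Delta_*(h)$ we have
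\begin{equation}\label{gammaL}
\gamma=L\circ\pi=\pi\circ L=\pi\circ L\circ\pi .
\end{equation}

A Chow--K\"unneth decomposition of $X$ consists of orthogonal idempotents $p^0,\dots,p^{2n}\in\CH^n(X\times X)$ with sum $1$ which lift the K\"unneth projectors. Let $\mu$ be the small diagonal, viewed as a correspondence from $X\times X$ to $X$. The decomposition is \emph{multiplicative} if $p^l\circ\mu\circ(p^i\otimes p^j)=0$ whenever $l\neq i+j$. We do not assume any relation between the $p^j$ and the $\pi^{2i}$.

\begin{lemma}\label{lemma:A}
Suppose that a very general $X$ satisfies $\gamma=0$ or has a multiplicative Chow--K\"unneth decomposition. Then {\rm (A)} holds.
\begin{proof}
We first find a homologically trivial idempotent $\varphi\in\CH^n(X\times X)$ with
\begin{equation}\label{phi}
(1-\varphi)\circ\gamma\circ(1-\varphi)=0.
\end{equation}
If $\gamma=0$ we take $\varphi=0$. Otherwise let $(p^j)$ be multiplicative. Since $H^1(X)=0$, the groups $\CH^0(X)$ and $\CH^1(X)$ inject into cohomology. Hence
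$$
p^2_*h=h,\qquad [X\times X]=p^0\circ[X\times X]\circ p^{2n}.
$$
The first equation and multiplicativity give $L\circ p^j=p^{j+2}\circ L$. As $\delta\pi^{2i}=L^i\circ[X\times X]\circ L^{n-i}$, we obtain $\pi^{2i}=p^{2i}\circ\pi^{2i}\circ p^{2i}$. So $\pi$ commutes with $p^n$, and $\varphi=\pi\circ(1-p^n)$ is a homologically trivial idempotent. By \eqref{gammaL}, the left side of \eqref{phi} equals $\pi\circ p^n\circ L\circ p^n\circ\pi$, which is zero.

A very general fibre is isomorphic, as a scheme, to the geometric generic fibre over $B^0$. Specialization \cite[\S 20.3]{F} respects composition and homological triviality. It therefore provides such a $\varphi$ on the geometric generic fibre over any irreducible subvariety of $B^0$. We spread out $\varphi$, the equation $\varphi\circ\varphi=\varphi$ and \eqref{phi} over a finite \'etale cover $C'$ of a dense open subset $C$ of that subvariety.

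Under the ring isomorphism
$$
H^{2n}(\X_{C'}\times_{C'}\X_{C'})\cong{\rm End}(R\rho_*\Q)
$$
the class of $\varphi$ becomes an idempotent which is zero on all cohomology sheaves. It is nilpotent, hence zero. By \eqref{phi} the class of $\gamma$ vanishes over $C'$, and by pushing forward it vanishes over $C$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma:exceptional}
If the type is exceptional, then $\gamma=0$ for every smooth $X$.
\begin{proof}
For multidegree $(2,2,2)$ and $n$ even, the decomposition given by the projectors of \ref{projectors}, with $\pi$ in degree $n$, is multiplicative \cite{L3}. Thus $\pi\circ L\circ\pi=0$.

Now let the multidegree be $(2,d)$. By specialization we may assume that $X$ is general, so that it is a divisor in a smooth quadric $Q$. We have
$$
\Delta_Q=\frac12\sum_{i=0}^{n+1}h^i\times h^{n+1-i}+c\cdot e\times e .
$$
Here $e=0$ for even $n$. For odd $n$, the class $e$ is the difference of the two classes of maximal linear subspaces, and $c$ depends only on $n$. The restriction of $\Delta_Q$ to $X\times X$ is $d\cdot\Delta_*(h)$ by the excess intersection formula. Therefore $d\cdot\gamma=c\cdot e_{\mid X}\times e_{\mid X}$, which settles the case of even $n$.

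If $n$ is odd and $d=2$, this equation holds for every smooth quadric of the pencil. Let $Q$ tend to a quadric of corank one; its vertex is not on $X$. The maximal linear subspaces of the cone form a single family, with rational parameter space. So $e_{\mid X}$ specializes to zero, and $\gamma=0$.
\end{proof}
\end{lemma}

\section{Complete intersections containing a linear space}

\subsection{}
In this section $n=2k\geq 2$ and the type is not exceptional. This implies
\begin{equation}\label{degrees}
e:=\sum_{i=1}^r(d_i-1)\geq 4,\qquad e-1\geq d_r,\qquad r\geq 3\ \text{ if }\ d_1=2.
\end{equation}
Fix a $k$-plane $P\subset\PP$. Let $B_P\subset B$ be the subspace of sections vanishing on $P$, and put $b=\dim B_P$ and $B_P^0=B_P\cap B^0$.

The complement $U=\PP-P$ is a vector bundle over $\PP^{k+r-1}$, and
$$
\U=\{(f,x)\in B_P\times U;\ f(x)=0\}
$$
is a vector bundle over $U$. Because $r\geq 2$, the group $H^{2k+2}(\U)$ is one-dimensional and spanned by $h^{k+1}$. Let $\U^0\subset\U$ be the preimage of $B^0_P$.

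\subsection{}
Let $\PP(E)$ be the variety of pairs $(p,y)$, where $p\in\PP$ and $y$ is a nonzero linear form on the fibre $E_p$, up to scalars. We define
$$
\D=\{(f,p,y)\in B_P\times\PP(E);\ f(p)=0,\ y\circ df(p)=0\}.
$$
The projection $\D\to B_P$ is proper with image $B_P-B_P^0$. For $p\notin P$ the linear conditions on $f$ have rank $n+2r$, and for $p\in P$ they have rank $k+r$. So $\D$ is a vector bundle of total dimension $b-1$ over each of these two strata of $\PP(E)$. In particular $B_P^0$ is not empty.

\begin{lemma}\label{lemma:discriminant}
The class $h^{k+1}$ is nonzero in $H^{2k+2}(\U^0)$.
\begin{proof}
Put $j=b+k-1$; this is the dimension of the cycle $h^{k+1}$ on $\U$. The variety
$$
\I=\D\times_{B_P}\U\subset\D\times U
$$
maps properly onto $\U-\U^0$. Call a point $(p,y,x)\in\PP(E)\times U$ \emph{good} if evaluation at $x$ maps the fibre $\D_{(p,y)}$ onto $E_x$, and \emph{bad} otherwise. We claim that all points with $p\in P$ are good, and that the part of $\I$ over the bad points has dimension less than $j$.

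The part of $\I$ with $x=p$ has dimension $b-1<j$. Let $x\neq p$. Choose linear forms $\ell,m$ which are nonzero at $x$ and satisfy $\ell_{\mid P}=0$ and $m(p)=0$. If $x$ is not in the span $\langle p,P\rangle$, we also require $\ell(p)=0$. The forms $\ell m^{d_i-1}$ are then singular at $p$, unless $d_i=2$ and $x\in\langle p,P\rangle$. So a bad point with $x\neq p$ occurs only if $d_1=2$, and it satisfies $x\in\langle p,P\rangle$, whence $p\notin P$.

At such a point the sections $(a_i\ell^{d_i-1}m)_i$, for $a\in\C^r$, map isomorphically onto $E_x$. It is one linear condition on $a$ that such a section lies in $\D_{(p,y)}$. Thus evaluation has rank at least $r-1$. By \eqref{degrees}, this part of $\I$ has dimension at most
$$
(b-1)+(k+1)-(r-1)<j .
$$
The claim follows.

Consider the closed stratum $\{p\in P\}$ of $\PP(E)\times U$ and the open stratum of good points with $p\notin P$. Over each of them $\D\times U$ is a vector bundle and $\I$ is a subbundle of corank $r$. The regular embedding $\U\subset B_P\times U$ defines refined Gysin maps, which fit into a commutative diagram \cite[Theorem~6.2]{F}
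$$
\begin{array}{ccc}
\CH_{j+r}(\D\times U)&\longrightarrow&\CH_j(\I)\\
\downarrow&&\downarrow\\
\CH_{j+r}(B_P\times U)&\longrightarrow&\CH_j(\U).
\end{array}
$$
The upper map is bijective over each of the two strata. By the claim and the localization sequence it is surjective. The left map is zero, because $\CH_*(\D\times U)$ is spanned by products $\alpha\times h^i$ and the affine space $B_P$ has no nonzero cycle classes of dimension less than $b$. Hence $\CH_j(\I)\to\CH_j(\U)$ is zero.

To pass to cohomology, write $W(Z)$ for the part of weight $-2j$, the lowest weight, of the Borel--Moore homology $H^{\rm BM}_{2j}(Z)$. The functor $W$ has a right exact localization sequence, and it takes proper surjections to surjections (see \cite{D} and \cite[\S\S 6,7]{J}). Both strata are open subsets of smooth projective varieties with algebraic cohomology. Together with the claim, this shows that $\CH_j(\I)\to W(\I)$ is surjective. So $W(\U-\U^0)\to W(\U)$ is zero. Now $W(\U)$ is all of $H^{\rm BM}_{2j}(\U)=H^{2k+2}(\U)$. By strictness, the map $H^{\rm BM}_{2j}(\U-\U^0)\to H^{2k+2}(\U)$ is zero as well, and therefore $H^{2k+2}(\U)\to H^{2k+2}(\U^0)$ is injective.
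\end{proof}
\end{lemma}

\subsection{}\label{jacobian}
Let $f\in B_P^0$. We use the bigraded ring
$$
S=\C[x_0,\dots,x_{n+r},y_1,\dots,y_r],\qquad \deg x_j=(0,1),\quad\deg y_i=(1,-d_i).
$$
Put $F=\sum y_if_i$, let $J$ be the ideal generated by the $f_i$ and the $\partial F/\partial x_j$, and set
$$
\kappa=\sum d_i-n-r-1=e-2k-1.
$$
By \cite{Te,K} there are isomorphisms $H^{n-q,q}_{\rm prim}(X_f)\cong(S/J)_{q,\kappa}$. Under them, the infinitesimal variation of Hodge structure in a direction $g\in B$ is multiplication by $\sum y_ig_i$, up to nonzero constants. Let $I\subset S$ be the ideal generated by the linear forms vanishing on $P$. Then $B_P$ is identified with $I_{1,0}$.

\begin{lemma}\label{lemma:rank}
The linear forms $\lambda$ on $(S/J)_{k,\kappa}$ for which the pairing
$$
I_{1,0}\times S_{k-1,\kappa}\longrightarrow\C,\qquad(\theta,u)\mapsto\lambda(\theta u),
$$
has rank at most one are all proportional.
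\begin{proof}
By \eqref{degrees}, a monomial in $S_{k-1,\kappa}$ has degree at least $e-3\geq 1$ in the variables $x$, and a monomial in $S_{k,\kappa}$ has degree at least $e-1\geq d_r$ in them.

We first exclude rank one. Suppose $\lambda(\theta u)=a(\theta)a'(u)$ with nonzero linear forms $a$ and $a'$. After scaling there is a monomial $tu'$ with $a'(tu')=1$, where $t$ is one of the $x_j$. Define $v\in\C^{n+r+1}$ by $\ell(v)=a'(\ell u')$ for $\ell\in S_{0,1}$, so that $t(v)=1$. Let $\mathfrak m\subset S$ be generated by the linear forms vanishing at $v$. For such a form $m$ and for $\theta'\in I_{1,-1}$ we get
$$
a(m\theta')=\lambda(m\theta'tu')=a(t\theta')\,a'(mu')=0.
$$
So $a$ vanishes on $(\mathfrak mI)_{1,0}$. The degree bound gives $(\mathfrak mI)_{k,\kappa}=(\mathfrak mI)_{1,0}\cdot S_{k-1,\kappa}$, and hence $\lambda$ vanishes on $(\mathfrak mI)_{k,\kappa}$.

For $\ell\in I_{0,1}$ and a form $g$ of degree $d_i-1$ it follows that $a(\ell y_ig)=c_i(\ell)g(v)$, with $c_i(\ell)=a(\ell y_it^{d_i-1})$. Since $a\neq0$, there is an $\ell$ for which some $c_i(\ell)$ is nonzero. As $\ell\cdot\partial F/\partial x_j$ lies in $J$, we find
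$$
\sum_i c_i(\ell)\frac{\partial f_i}{\partial x_j}(v)=0\qquad\text{for all }j.
$$
But $X_f$ is smooth, so $[v]\notin X_f$. In particular $[v]\notin P$.

Choose $\ell_0\in I_{0,1}$ with $\ell_0(v)=1$. A form $g\in I$ of degree $s\geq2$ in the variables $x$ is congruent to $g(v)\ell_0^s$ modulo $\mathfrak mI$. Because $\lambda$ does not vanish on $I_{k,\kappa}$, there is an element $y^\beta\ell_0^s\in S_{k,\kappa}$ with $\lambda(y^\beta\ell_0^s)\neq0$. We have $s\geq d_r$, and so
$$
0=\lambda(y^\beta\ell_0^{s-d_i}f_i)=f_i(v)\,\lambda(y^\beta\ell_0^s)\qquad\text{for all }i.
$$
Thus $[v]\in X_f$, a contradiction.

The pairing is therefore zero, which means that $\lambda$ factors through $(S/(I+J))_{k,\kappa}$. It remains to see that this space has dimension at most one. Let $\OO(q,s)$ be the line bundle on $\PP(E_{\mid P})$ whose direct image on $P$, for $q\geq0$, is ${\rm Sym}^q(E_{\mid P})(s)$. The $k+r$ derivatives of $F$ in directions normal to $P$ are sections of $\OO(1,-1)$. They have no common zero, since $X_f$ is smooth along $P$. Their Koszul complex is exact, so $(S/(I+J))_{k,\kappa}$ has a filtration by subquotients of the groups
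$$
H^{i-1}\bigl(\PP(E_{\mid P}),\OO(k-i,\kappa+i)\bigr)^{\oplus\binom{k+r}{i}},\qquad 2\leq i\leq k+r .
$$
For $i\leq k$ this is intermediate cohomology of a sum of line bundles on $P$, and it vanishes. For $k<i<k+r$ all direct images on $P$ vanish. For $i=k+r$ it is the top cohomology of the canonical bundle $\OO(-r,\sum d_i-k-1)$, which has dimension one.
\end{proof}
\end{lemma}

\begin{prop}\label{prop:even}
Let $z=h\cdot[B_P^0\times P]-\frac1\delta h^{k+1}\in\CH^{k+1}(\X_{B_P^0})$. For every dense Zariski open $C\subset B_P^0$ the class of $z$ is nonzero in $H^{2k+2}(\X_C)$. In particular {\rm (A)} fails.
\begin{proof}
The primitive class $P_0=P-\frac1\delta h^k$ has square $P^2-\frac1\delta$, which is nonzero because $P^2$ is an integer. The Chow groups of $B_P^0$ vanish in positive codimension. So the $\pi^{2i}$ and $(P_0\times P_0)/P_0^2$ are orthogonal idempotent correspondences relative to $B_P^0$. They give a decomposition
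$$
R\rho_*\Q=\bigoplus_{i=0}^n\Q\cdot h^i[-2i]\ \oplus\ \Q\cdot P_0[-2k]\ \oplus\ \V[-2k],
$$
where $\V\subset R^{2k}\rho_*\Q$ is the orthogonal complement of $h^k$ and $P$. The components of $[z]$ in the constant summands are classes of algebraic cycles on $B_P^0$. Those of positive degree vanish, and so does the one of degree zero, since $hP_0=0$ in the cohomology of a fibre. Thus $[z]\in H^2(B_P^0,\V)$. Its restriction to $\U^0$ is $-\frac1\delta h^{k+1}$, so $[z]\neq0$ by Lemma \ref{lemma:discriminant}.

Suppose that $[z]$ vanishes over $C$. Removing a closed subset of codimension two from $B_P^0$ does not change $H^2(B_P^0,\V)$. After such a removal the complement of $C$ is a smooth divisor $D$, and we have the exact sequence
$$
H^0(D,\V)(-1)\longrightarrow H^2(B_P^0,\V)\longrightarrow H^2(C,\V).
$$
It is cut out of the Gysin sequence of $\X_D$ by an algebraic projector, so it is a sequence of mixed Hodge structures. The Hodge structure $H^0(D,\V)$ embeds in the cohomology of finitely many fibres; it is pure and polarizable. Hence $[z]$ is the image of a nonzero flat section $\xi$ of $\V_{\mid D}$ of type $(k,k)$.

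Take $f\in D$ with $\xi_f\neq0$. By \ref{jacobian}, cup product with $\xi_f$ is a linear form $\lambda$ on $(S/J)_{k,\kappa}$. Since $\xi$ stays of type $(k,k)$ along $D$, we have $\lambda(\theta u)=0$ for all $u\in S_{k-1,\kappa}$ and all $\theta$ in the hyperplane $T_fD\subset I_{1,0}$. The same holds for the linear form defined by $P_0$. By Lemma \ref{lemma:rank}, the class $\xi_f$ is a multiple of $P_0$. This is impossible for a nonzero element of $\V_f$.

Finally $z=\gamma_*[B_P^0\times P]$, so the class of $\gamma$ does not vanish over $C$ either.
\end{proof}
\end{prop}

\section{Complete intersections containing two disjoint linear spaces}

\subsection{}
Until Theorem \ref{mainthm} we assume that $n=2k+1\geq3$ and that the multidegree is not $(2,2)$. As $r\geq2$, there are disjoint $(k+1)$-planes $P_1,P_2\subset\PP$. Let $I_1,I_2$ be their ideals. We choose general forms $f^0_i\in(I_1I_2)_{d_i}$ and put $X_0=X_{f^0}$.

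\begin{lemma}\label{lemma:nodes}
The singular locus of $X_0$ consists of ordinary double points. It is the union of finite sets $\Sigma_1\subset P_1$ and $\Sigma_2\subset P_2$, each with at least two elements. The group $H^{2k}(X_0-\Sigma_1-\Sigma_2)$ is spanned by $h^k$, $[P_1]$ and $[P_2]$.
\begin{proof}
By Bertini's theorem $X_0$ is smooth away from the two planes. The derivative of $f^0$ along $P_1$ is a general homomorphism
\begin{equation}\label{normal}
N_{P_1/\PP}=\OO(1)^{k+r}\longrightarrow E_{\mid P_1},
\end{equation}
because $I_2$ restricts onto the forms of positive degree on $P_1$. It fails to be surjective on a finite reduced set $\Sigma_1$, where it has corank one. By Porteous' formula, the cardinality of $\Sigma_1$ is the coefficient of $t^{k+1}$ in $\prod_i(1-(d_i-1)t)^{-1}$, which is at least $k+2$.

Near a point of $\Sigma_1$, some $r-1$ of the equations define a smooth variety in which $P_1$ is given by $x_0=\dots=x_k=0$. The last equation reads $\sum x_ig_i=0$. Since the degeneracy scheme of \eqref{normal} is reduced, the $x_i$ and $g_i$ are local coordinates. So the point is a node. The same applies to $P_2$.

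For the last statement we use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, 1.1]{GM}. It says the following. Let $Z$ be smooth and connected of dimension $m$, let $\phi:Z\to\PP^N$ be a morphism, and let $\dim Z\times_{\PP^N}Z=m+c$. Then for a general hyperplane $H$ the map $H^i(Z)\to H^i(\phi^{-1}H)$ is bijective for $i<m-1-c$.

Let $Z_0=\PP-P_1-P_2$ and $Z_j=Z_{j-1}\cap\{f_j^0=0\}$. We have $H^{2k}(Z_0)=\Q\cdot h^k$. For $d\geq3$ the linear system $(I_1I_2)_d$ is injective on $Z_0$. For $d=2$ the fibre through $x$ is $\langle x,P_1\rangle\cap\langle x,P_2\rangle\cap Z_0$. It is a curve if $x\in\langle P_1,P_2\rangle$, and a point otherwise. So $c\leq1$ at every step. For $j<r$ we have $\dim Z_{j-1}\geq 2k+3$, and therefore $H^{2k}(Z_{j-1})\cong H^{2k}(Z_j)$.

In the last step $\dim Z_{r-1}=2k+2$, and we need $c=0$. This is clear if $d_r\geq3$. If $d_r=2$, then $r\geq3$, so $\langle P_1,P_2\rangle$ is a proper subspace of $\PP$. It meets $Z_{r-1}$ in a subset of positive codimension, which again gives $c=0$. Thus $H^{2k}(X_0-P_1-P_2)=\Q\cdot h^k$, and we conclude with the Gysin sequence.
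\end{proof}
\end{lemma}

\subsection{}\label{local}
We need the topology of a node (see \cite{M}). Let $q=z_0^2+\dots+z_n^2$ and $0<\eta\ll\varrho$, and put
$$
N=\{|z|\leq\varrho,\ |q|\leq\eta\},\quad N^*=N-\{q=0\},\quad K=\{|z|=\varrho,\ q=0\}.
$$
The boundary of $N$ is a sphere of dimension $2n+1$. Its part $\{|z|=\varrho\}$ is the product of the disc $\{|q|\leq\eta\}$ with $K$. The link $K$ is the unit tangent bundle of $S^n$, so $H^{n-1}(K)$ is one-dimensional, $n$ being odd.

The space $N^*$ is a fibre bundle over the punctured disc. The fibre has the homotopy type of $S^n$, and the monodromy is trivial on its cohomology. Let $\zeta$ generate $H^n(N^*)\cong\Q$, and let $\tau$ be the standard generator of $H^1$ of the punctured disc. On $N^*\cap\{|z|=\varrho\}$ we can write
\begin{equation}\label{zeta}
\zeta=\alpha+\tau\cdot\beta,\qquad\alpha\in H^n(K),\quad\beta\in H^{n-1}(K).
\end{equation}
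Here $\beta\neq0$. Otherwise the restriction of $\zeta$ to $\{|q|=\eta\}$ would extend to a nonzero class of degree $n$ on the sphere $\partial N$.

\subsection{}\label{global}
Fix a hyperplane which misses the nodes and meets $X_0$ in a smooth variety $Y$. Let $\Omega\subset B$ be a small ball around $f^0$. By the Morse lemma with parameters, for each node $p$ there is a holomorphic function $t_p$ on $\Omega$ such that a neighbourhood of $p$ in $\X_\Omega$ is
$$
\mathcal N_p=\{(f,z)\in\Omega\times N;\ q(z)=t_p(f)\}.
$$
The differential of $t_p$ at $f^0$ is $g\mapsto y_p(g(p))$, where $y_p$ is a nonzero linear form on $E_p$ with $y_p\circ df^0(p)=0$.

Let $M$ be the compact manifold obtained from $X_0$ by removing the interiors of these neighbourhoods. Its boundary consists of copies $K_p$ of $K$. By Ehresmann's theorem,
\begin{equation}\label{decomposition}
\X_\Omega=(\Omega\times M)\cup\bigcup_p\mathcal N_p,
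\end{equation}
the pieces being glued along $\Omega\times K_p$. We may assume that the hyperplane section is $\Omega\times Y\subset\Omega\times M$.

For $a=1,2$ put $\xi_a=[P_a]-\frac1\delta h^k\in H^{n-1}(M)$. These classes restrict to primitive classes on $Y$. Since the planes are disjoint,
\begin{equation}\label{pairing}
\int_Y\xi_1\cdot\xi_2=-\frac1\delta .
\end{equation}
The restriction of $\xi_a$ to $K_p$ is zero for $p\notin\Sigma_a$. For $p\in\Sigma_a$ it is $b_p\beta$ with a rational number $b_p\neq0$. Indeed, in suitable coordinates $P_a$ is a maximal linear subspace of $\{q=0\}$, and its link is a section of the bundle $K\to S^n$.

\begin{lemma}\label{lemma:torus}
Choose $p_1\in\Sigma_1$ and $p_2\in\Sigma_2$. There is a four-dimensional affine subspace $A\subset B$ through $f^0$, meeting $B^0$, with the following property. For every dense Zariski open $C\subset A\cap B^0$ there is a map $(S^1)^4\to C\cap\Omega$ under which $t_p^*\tau$ pulls back to
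$$
\begin{cases}
\epsilon_1&\text{for }p\in\Sigma_1-\{p_1\},\\
\epsilon_2&\text{for }p=p_1,
\end{cases}
\qquad
\begin{cases}
\epsilon_3&\text{for }p\in\Sigma_2-\{p_2\},\\
\epsilon_4&\text{for }p=p_2.
\end{cases}
$$
Here $\epsilon_1,\dots,\epsilon_4$ is the standard basis of $H^1((S^1)^4)$.
\begin{proof}
Let $g^1,g^2\in B$ be general among the sections vanishing on $P_2$, and let $g^3,g^4\in B$ be general. We take $A=\{f^0+\sum a_ig^i\}$.

The sections vanishing on $P_2$ restrict onto $H^0(P_1,E)$. So the differentials $dt_p$ with $p\in\Sigma_1$ are pairwise independent on $\langle g^1,g^2\rangle$. Likewise those with $p\in\Sigma_2$ are pairwise independent on $\langle g^3,g^4\rangle$. For $p\in\Sigma_2$ the function $t_p$ vanishes on $\{a_3=a_4=0\}$. This is because the corresponding varieties contain $P_2$, and a reduced degeneracy point of the normal derivative persists under small deformations. It follows that
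$$
s_1=a_1,\qquad s_2=t_{p_1},\qquad s_3=a_3,\qquad s_4=t_{p_2}
$$
are local coordinates on $A$, and that $\{s_3=s_4=0\}=\{a_3=a_4=0\}$ near $f^0$.

Define the leading term of a nonzero convergent power series in $s$ by minimizing first the exponent of $s_4$, then that of $s_3$, and so on. For $p\in\Sigma_1-\{p_1\}$ the function $t_p$ has a simple zero on the $s_1$-axis, so its leading term is a multiple of $s_1$. For $p\in\Sigma_2-\{p_2\}$ the restriction of $t_p$ to $\{s_4=0\}$ is $s_3$ times a unit, so its leading term is a multiple of $s_3$. In particular no $t_p$ vanishes identically on $A$, and $A$ meets $B^0$.

Let $\Phi$ be a nonzero polynomial on $A$ which vanishes on $A-C$. Consider the torus $\{|s_i|=\varepsilon_i\}$, where $\varepsilon_1,\dots,\varepsilon_4$ are chosen in turn, each sufficiently small. On this torus the quotient of $\Phi$ by its leading term is uniformly close to $1$, and the same is true for each $t_p$. So the torus lies in $C$, and the classes $t_p^*\tau$ are as stated.
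\end{proof}
\end{lemma}

\begin{prop}\label{prop:odd}
The class of $\gamma$ is nonzero over every dense Zariski open $C\subset A\cap B^0$. In particular {\rm (A)} fails.
\begin{proof}
The $b_p$ are nonzero rational numbers, and each $\Sigma_a$ has at least two elements. So we can choose nonzero integers $w_p$, constant on $\Sigma_1-\{p_1\}$ and constant on $\Sigma_2-\{p_2\}$, such that
\begin{equation}\label{balance}
\sum_{p\in\Sigma_a}\frac{b_p^2}{w_p}=0\qquad(a=1,2).
\end{equation}
Let $T=S^1\times S^1$, and let $\sigma_1,\sigma_2$ be the standard basis of $H^1(T)$. We compose the map of Lemma \ref{lemma:torus} with a suitable homomorphism $T\to(S^1)^4$. This gives a map $T\to C\cap\Omega$ with
$$
t_p^*\tau=w_p\sigma_a\qquad\text{for }p\in\Sigma_a.
$$
The pullback $\X_T$ is a closed oriented manifold of real dimension $2n+2$. By \eqref{decomposition} it is the union of $T\times M$ and of the pullbacks of the $\mathcal N_p$. Each of the latter maps to $N^*$.

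Fix $a\in\{1,2\}$. Put $m_p=b_p/w_p$ for $p\in\Sigma_a$, and $m_p=0$ for the other nodes. By Poincar\'e duality, the image of $H^n(M)\to H^n(\partial M)$ is the orthogonal complement of the image of $H^{n-1}(M)$. The latter image is spanned by the restrictions of $\xi_1$ and $\xi_2$, by Lemma \ref{lemma:nodes}. The class $(m_p\alpha)_p\in H^n(\partial M)$ is orthogonal to both, by \eqref{balance}. Hence it is the restriction of a class $v_a\in H^n(M)$.

By \eqref{zeta}, on $T\times K_p$ we have
$$
v_a+\sigma_a\cdot\xi_a=m_p\,(\alpha+t_p^*\tau\cdot\beta)=m_p\zeta
$$
for every node $p$. The Mayer--Vietoris sequence now yields a class $u_a\in H^n(\X_T)$ which restricts to $v_a+\sigma_a\xi_a$ on $T\times M$. The complete intersection $Y$ has even dimension, so $H^n(Y)=0$ and
$$
u_{a\mid T\times Y}=\sigma_a\cdot\xi_{a\mid Y}.
$$

The class $h$ on $\X_T$ is Poincar\'e dual to $T\times Y$. As $\xi_{a\mid Y}$ is primitive, we get $\rho_*(h^iu_a)=0$ for all $i\geq1$. So the terms $h^i\times h^{n+1-i}$ of $\gamma$ pair to zero with $\pr_1^*u_1\cdot\pr_2^*u_2$. With \eqref{pairing} we obtain
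$$
\int_{\X_T\times_T\X_T}\gamma\cdot\pr_1^*u_1\cdot\pr_2^*u_2
=\int_{\X_T}h\,u_1u_2
=\int_T\sigma_1\sigma_2\cdot\int_Y\xi_1\xi_2\neq0 .
$$
Thus the class of $\gamma$ is nonzero over $T$, and therefore over $C$.
\end{proof}
\end{prop}

We now return to an arbitrary type.

\begin{thm}\label{mainthm}
Let $n\geq2$, $r\geq2$ and $2\leq d_1\leq\dots\leq d_r$. If the type $(n;d_1,\dots,d_r)$ is exceptional, then $\gamma=0$ in $\CH^{n+1}(X\times X)$ for every smooth complete intersection $X$ of this type. If it is not exceptional, then:
\begin{itemize}
\item[(i)] for very general $X$ we have $\gamma\neq0$;
\item[(ii)] a very general $X$ has no multiplicative Chow--K\"unneth decomposition;
\item[(iii)] if $n=2k$ and $X$ is very general among the complete intersections containing a $k$-plane $P$, then $h\cdot P\notin\Q\cdot h^{k+1}$ in $\CH^{k+1}(X)$.
\end{itemize}
\begin{proof}
The exceptional types are treated in Lemma \ref{lemma:exceptional}. For the other types (A) fails, by Proposition \ref{prop:even} if $n$ is even and by Proposition \ref{prop:odd} if $n$ is odd. So (i) and (ii) follow from Lemma \ref{lemma:A}.

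Suppose that (iii) is false. Comparing degrees, we get $h\cdot P=\frac1\delta h^{k+1}$ on the very general fibre over $B_P^0$, hence on the geometric generic fibre. The coefficients are rational, so the cycle $z$ of Proposition \ref{prop:even} vanishes on the generic fibre. It then vanishes over a dense Zariski open subset of $B_P^0$, contrary to that proposition.
\end{proof}
\end{thm}

\end{document}
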